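\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=1in]{geometry}
\newcommand{\vk}{\mathbf{k}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vS}{\mathbf{S}}
\newcommand{\vV}{\mathbf{V}}
\newcommand{\vA}{\mathbf{A}}
\newcommand{\vJ}{\mathbf{J}}
\newcommand{\vG}{\mathbf{G}}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\vg}{\boldsymbol{\gamma}}
\newcommand{\vl}{\boldsymbol{\ell}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\title{Top Pair Production at Hadron Colliders: Separating Chromomagnetic
Moments from Low Scale Gravity without Parton Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the anomalous chromomagnetic moment $\kappa$ of the top quark and
the strength of Kaluza-Klein graviton exchange can both be obtained in closed
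form from two spin-weighted angular distributions of top pairs. At tree level
the solution is exact in both couplings. It involves neither the parton
densities nor the other $CP$-even dimension-six operators of the standard top
pair analysis. We also prove that spin-summed distributions can lower the
statistical error on a small $\kappa$ by at most 6\% relative to a counting
experiment. We then derive a sum rule for the spin correlations which is obeyed
by QCD, by any graviton tower and by arbitrary vector and axial quark
interactions, and which $\kappa$ violates at first order. These are analytic
results; no new experimental limit is claimed.
\end{abstract}

\section{Introduction}

Heavy new physics enters top pair production through higher dimensional
operators, and it is often hard to tell these operators from one another or
from a change in the parton densities. Rizzo~\cite{rizzo} compared two of them:
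the anomalous chromomagnetic moment $\kappa$, and the exchange of the graviton
tower of Arkani-Hamed, Dimopoulos and Dvali~\cite{add}, with scale $M_s$ and
sign $\lambda$. Working at tree level with K-factors, one operator at a time and
fixed parton densities, he found numerically that at the Tevatron a small
$\kappa$ does little more than rescale the distributions. Gravitons harden the
mass and $p_t$ spectra, which gave a reach in $M_s$ near 1 TeV with almost no
sensitivity to the sign of $\lambda$.

Much more is now known. Spin correlations are an established probe of
$\kappa$~\cite{spin,bt}, and QCD corrections to the dipole contribution have
been computed~\cite{nlo}. The spin density matrix has been given for graviton
exchange by Arai {\it et al.}~\cite{arai}, and for dimension-six operators
through quadratic order by Aoude {\it et al.}~\cite{aoude}. Recent work builds
optimal and quantum information observables from such matrices~\cite{tomo}.
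Hadronic predictions in these studies require the parton luminosities as input.
When several operators and the luminosities are all uncertain, they are
separated by a simultaneous numerical fit~\cite{simu}.

In this paper we carry out the separation analytically, with both operators
present and no expansion in either one. Our main result is the pair of formulae
(\ref{kappa}) and (\ref{zeta}). They give $\kappa$ and $\lambda/M_s^4$,
including their signs, in terms of observables alone. We also replace the
numerical rescaling observation by the sharp inequality (\ref{nogo}), valid at
any collider energy, and obtain a null test for $\kappa$, Eq.~(\ref{sumrule}).
To our knowledge these results are new.

We use the approximation of Ref.~\cite{rizzo}: tree-level $2\to2$ amplitudes
times K-factors, which here may be arbitrary functions of $\hat s$ in each
channel. We assume $CP$ conservation and Standard Model (SM) top decays. Flavor
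changing exchanges and initial $b$ quarks or photons are neglected. We do not
improve the existing numerical limits, which are roughly $-0.03<\kappa<0.01$
from spin correlations~\cite{cmsspin} and 10 TeV or more for the graviton scale
from dijets~\cite{dijet}.

\section{Chromomagnetic Moments and the Spin Singlet Cross Section}

We begin with the dipole interaction, written as
\begin{equation}
{\cal L}=\bar t\left[i\slashed D-m_t+\frac{\kappa}{2m_t}
\left(D^2-\slashed D^2\right)\right]t\,.
\end{equation}
The total chromomagnetic moment is then proportional to $1+\kappa$, and
$\kappa=2\hat\mu_t$ in the notation of Ref.~\cite{cmsspin}. We set $m_t=1$ and
work in the parton center of mass frame, where the top has energy
$E=\sqrt{\hat s}/2$, velocity $0<\beta<1$ and scattering angle $\theta^*$. With
$c=\cos\theta^*$ and $s=\sin\theta^*$ we define
\begin{equation}
\begin{gathered}
b=\beta c,\qquad y=1-b^2,\qquad P=E\beta s=p_t/m_t,\qquad X=1+P^2=E^2y,\\
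\eta=\kappa+\kappa^2/2,\qquad h=\kappa^2E^2/2\,.
\end{gathered}
\end{equation}
The beams lie along the $z$ axis. The top direction $\vk=(s,0,c)$, the normal
$\vn=(0,1,0)$ and $\ve=(c,0,-s)$ form an orthonormal basis.

Any bilinear of the top and antitop spinors can be written as
$\frac12\bar u\Gamma v=\chi^\dagger(\psi_0+\boldsymbol\psi\cdot
\boldsymbol\sigma)\chi'$, with $\chi,\chi'$ rest frame spinors. Here $\psi_0$
is the amplitude for the spin singlet and $\boldsymbol\psi$ that for the
triplet. We write $\langle\Gamma\rangle=\psi_0\vS+\boldsymbol\psi$, where $\vS$
is a fourth orthonormal vector representing the singlet. In the Dirac
representation one finds, for any three-vector $\va$ split into parts along and
transverse to $\vk$,
\begin{equation}
\begin{gathered}
\langle1\rangle=-E\beta\vk,\quad \langle\gamma^0\rangle=0,\quad
\langle\gamma_5\rangle=E\vS,\quad \langle\gamma^0\gamma_5\rangle=\vS,\quad
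\langle\Sigma_z\rangle=-Eb\,\vS,\\
\langle\va\cdot\vg\rangle=E\va_\perp+\va_\parallel,\quad
\langle\gamma^0\va\cdot\vg\rangle=\va_\perp+E\va_\parallel,\quad
\langle\va\cdot\vg\,\gamma_5\rangle=-iE\beta\,\va\times\vk\,.
\end{gathered}
\label{table}
\end{equation}
An incoming gluon with $\epsilon\cdot q=0$ couples through
$\Gamma(\epsilon,q)=(1+\kappa\slashed q/2)\slashed\epsilon$. Let $q_{1,2}$ be
the parton momenta, $Q=q_1+q_2$, and $\vw_\pm=(1,\pm i,0)$. We will need three
currents:
\begin{equation}
\begin{aligned}
\vV_\pm&=\langle\vw_\pm\cdot\vg\rangle/E=c\,\ve\pm i\vn+(s/E)\vk\,,\\
\vA_\pm&=\pm\langle\vw_\pm\cdot\vg\,\gamma_5\rangle/E=\beta(\ve\pm ic\,\vn)\,,\\
\vJ_\pm&=\langle(1+\kappa\slashed Q/2)\,\vw_\pm\cdot\vg\rangle/E
=(1+\kappa)(c\,\ve\pm i\vn)+(1+\kappa E^2)(s/E)\vk\,.
\end{aligned}
\label{currents}
\end{equation}
An omitted subscript means $+$. The current of a massless $q\bar q$ pair is
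proportional to $\vw_\pm$, so the $q\bar q\to t\bar t$ amplitudes are
proportional to $\vJ_\pm$.

The $gg\to t\bar t$ amplitude is $2g_s^2(T^aT^bM_{12}+T^bT^aM_{21})$. Choose
spatial polarization vectors transverse to the beams, and let $p$ be the top
momentum. The top exchange, three-gluon and contact graphs give
\begin{equation}
M_{12}=\frac{\langle\Gamma(\epsilon_1,q_1)(\slashed p-\slashed q_1+1)
\Gamma(\epsilon_2,q_2)\rangle}{2E^2(1-b)}
+\langle\Gamma(\epsilon_{12},Q)\rangle
+\frac\kappa4\langle[\slashed\epsilon_1,\slashed\epsilon_2]\rangle\,,
\label{graphs}
\end{equation}
with $\epsilon_{12}=(\epsilon_1\cdot\epsilon_2)(q_2-q_1)/\hat s$. The Dirac
equation reduces the numerator of the first term to
\begin{equation}
2p\cdot\epsilon_1\Big\langle\Big(1+\frac\kappa2\slashed Q
+\frac{\kappa^2}4\slashed q_1\slashed q_2\Big)\slashed\epsilon_2\Big\rangle
+\Big\langle\big[(1+\kappa)\slashed q_1-\kappa E^2(1-b)\big]
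\Big(1-\frac\kappa2\slashed q_2\Big)\slashed\epsilon_1\slashed\epsilon_2
\Big\rangle\,.
\label{numer}
\end{equation}
Take $\epsilon_1=\vw_+/\sqrt2$ and $\epsilon_2=\vw_\pm/\sqrt2$. We have
$\slashed q_1\slashed q_2=2E^2(1+\gamma^0\gamma^3)$ and
$\gamma^0\gamma^3\,\vw_\pm\cdot\vg=\mp\vw_\pm\cdot\vg\,\gamma_5$, so the first
term of Eq.~(\ref{numer}) equals $EP[\vJ_\pm+h(\vV_\pm-\vA_\pm)]$.

The upper sign corresponds to $J_z=2$. In this case
$\slashed\epsilon_1\slashed\epsilon_2=0$ and nothing else contributes, so that
\begin{equation}
M_{12}=\frac{\beta s\,[\vJ+h(\vV-\vA)]}{2(1-b)},\qquad
M_{21}=\frac{\beta s\,[\vJ+h(\vV+\vA)]}{2(1+b)}\,.
\end{equation}
The lower sign corresponds to $J_z=0$. Now
$\slashed\epsilon_1\slashed\epsilon_2=-\Pi$ with $\Pi=1+\Sigma_z$, and
Eq.~(\ref{table}) gives
\begin{equation}
\begin{gathered}
\langle\Pi\rangle=-E\beta(\vk+c\,\vS),\qquad
\langle\slashed q_{1,2}\Pi\rangle=E\,[-iP\vn\pm(Es\,\ve-c\,\vk-\vS)],\\
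\langle\slashed q_1\slashed q_2\Pi\rangle
=2E^2[-s\,\ve+E(c-\beta)\vk+E(1-b)\vS]\,.
\end{gathered}
\end{equation}
The last two terms of Eq.~(\ref{graphs}) sum to
$\frac12[(1+\kappa)s\,\ve-(1+\kappa E^2)(c/E)\vk+\kappa Eb\,\vS]$. When all the
pieces are added the $\vn$ components cancel, leaving
\begin{equation}
M_{12}=\frac{[1+\kappa+\eta E^2(1-b)]\,\vS+[\beta+\eta E^2(c-\beta)]\,\vk
-\eta Es\,\ve}{2E(1-b)}\,.
\end{equation}
Bose symmetry gives $M_{21}$ through $(c,s)\to(-c,-s)$. The color symmetric and
antisymmetric combinations $\psi=y(M_{12}+M_{21})$ and
$\phi=y(M_{12}-M_{21})$, labeled by $J_z$, are therefore
\begin{equation}
\begin{aligned}
\psi^{(0)}&=[(1+\kappa+\eta X)\vS+\beta(1-\eta E^2s^2)\vk]/E-\eta bs\,\ve\,,\\
\phi^{(0)}&=[(1+\kappa)b\,\vS+c(\beta^2+\eta)\vk]/E-\eta s\,\ve\,,\\
\psi^{(2)}&=\beta s\,[\vJ+h(\vV-b\vA)]\,,\\
\phi^{(2)}&=\beta s\,[b\vJ+h(b\vV-\vA)]\,.
\end{aligned}
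\label{amps}
\end{equation}
Mahlon and Parke~\cite{mp} showed that in QCD gluons with $|J_z|=2$ produce the
same spin state as quarks. We see that this persists at first order in
$\kappa$.

For an amplitude $\psi$, let $\{\psi\}$ denote the five numbers
$(|\psi_0|^2,|\psi_n|^2,|\psi_e|^2,\re\psi_e\psi_k^*,|\psi_k|^2)$, and let
$\tr\{\psi\}=|\psi|^2$. The remaining helicity states are mirror images and
give the same five numbers. The color structures $\delta^{ab}/6$ and
$d^{abc}T^c/2$ multiply $\psi$, while $if^{abc}T^c/2$ multiplies $\phi$. They
are orthogonal, with squared norms in the ratio $2:5:9$. Hence
\begin{equation}
\begin{aligned}
\frac{d\sigma_{q\bar q}}{d\hat t}&=\frac{2\pi\alpha_s^2}{9\hat s^2}\tr R^q,&
R^q&=\{\vJ\}\,,\\
\frac{d\sigma_{gg}}{d\hat t}&=\frac{\pi\alpha_s^2}{48\hat s^2}\tr R^g,&
R^g&=\frac1{y^2}\sum_{j=0,2}\left(7\{\psi^{(j)}\}+9\{\phi^{(j)}\}\right).
\end{aligned}
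\label{R}
\end{equation}
The traces are
\begin{equation}
\begin{aligned}
\tr R^q&=D_q+4\kappa+\kappa^2(1+X)\,,\\
y\tr R^g&=(7+9b^2)(D_g+4\kappa)+\kappa^2(16+18b^2+28X)\\
&\quad+\kappa^3(28X-5)+\kappa^4(4X^2-X+1)\,,
\end{aligned}
\label{traces}
\end{equation}
where
\begin{equation}
D_q=2-\beta^2s^2,\qquad
D_g=2-\frac{(1-\beta^2)^2+(\beta^2s^2)^2}{(1-\beta^2)+\beta^2s^2}\,.
\end{equation}
These agree in every power of $\kappa$ with Eqs.~(11) and (14) of Haberl,
Nachtmann and Wilch~\cite{hnw}, which provides a check of Eq.~(\ref{amps}).

We can now make the rescaling observation precise. The numbers $1-\beta^2$ and
$\beta^2s^2$ are nonnegative and their sum is $y\le1$, so $1\le D_{q,g}\le2$.
At $\kappa=0$ the slope $w=\partial\ln d\sigma/\partial\kappa=4/D_{q,g}$ thus
satisfies $2\le w\le4$ in both channels and at every phase space point. Parton
densities, K-factors, and spin independent cuts or smearing only average $w$
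with positive weights. The same bounds therefore hold in every bin of every
spin-summed distribution.

For $N$ expected events, the Fisher information on $\kappa$ in such a
distribution is $N\overline{w^2}$, where the bar is an average over events. It
fixes the error reached by the optimal observable~\cite{opt}. Counting the same
events gives the information $N\bar w^2$. Since $(w-2)(4-w)\ge0$,
\[
\overline{w^2}\le6\bar w-8=\tfrac98\bar w^2-\tfrac18(3\bar w-8)^2\,,
\]
which is a case of the Kantorovich inequality. If the normalization is left
free, the information drops to
$N(\overline{w^2}-\bar w^2)\le N[1-(\bar w-3)^2]$. The statistical errors at
$\kappa=0$ therefore obey
\begin{equation}
\delta\kappa_{\rm distribution}\ \ge\ \frac{2\sqrt2}{3}\,
\delta\kappa_{\rm counting}\,,\qquad
\delta\kappa_{\rm shape\ only}\ \ge\ \frac1{\sqrt N}\,.
\label{nogo}
\end{equation}
Neither constant can be improved without information on the event sample. Mix
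$q\bar q$ events at threshold, where $w=2$, with central ultrarelativistic
events, where $w\to4$. A ratio $2:1$ approaches the first bound and a ratio
$1:1$ the second. The bounds concern the linear regime $|\kappa|X\ll1$. Any
larger statistical gain from the high $p_t$ tail must come from the higher
powers of $\kappa$ in Eq.~(\ref{traces}).

To do better we must use the spins. At fixed $\hat s$ the hadronic
distributions in $c$ are
\begin{equation}
(\sigma_0,\sigma_n,\sigma_e,\sigma_{ek},\sigma_k)=L_qR^q+L_gR^g\,,
\end{equation}
and we call their trace $\sigma$. The unknown factors $L_{q,g}(\hat s)$ contain
the parton luminosities, couplings and K-factors. We assume that the pair
rapidity is integrated over a range which does not depend on $c$.

These quantities are observable. A singlet has the spin correlation matrix
$C_{ij}=-\delta_{ij}$, and a normalized triplet has
$C_{ij}=\delta_{ij}-2\re\psi_i\psi_j^*$. Their interference does not enter the
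symmetric part of $C$. The singlet entry and the triplet block $\sigma_{ij}$
are thus
\begin{equation}
\sigma_0=\frac\sigma4(1-\tr C),\qquad
\sigma_{ij}=\frac\sigma4\left[(1+\tr C)\delta_{ij}-C_{ij}-C_{ji}\right],
\label{dict}
\end{equation}
with $\sigma_n=\sigma_{nn}$ and so on. If $\vl^\pm$ are the directions of the
decay leptons in their parent rest frames, then
$C_{ij}=-9\,\overline{\ell^+_i\ell^-_j}$~\cite{spin,bt}. In particular,
$\sigma_0$ is measured by giving each event the weight
$(1+9\vl^+\cdot\vl^-)/4$.

What other interactions can contribute to $\sigma_0$? We allow two classes,
with couplings of any size.

The first class consists of $q\bar q$ amplitudes in which a vector or axial
light quark current is contracted with a vector, axial or magnetic top current.
The color structure is arbitrary and the coefficients are complex functions of
$\hat s$. This covers $\gamma$ and $Z$ exchange, the form factor $F_v$ of
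Ref.~\cite{rizzo}, chirality conserving four-quark operators, and heavy
$s$-channel vector bosons. Each such amplitude is a combination of the vectors
(\ref{currents}). It has no $\vS$ component, and its $\vn$ component is at most
linear in $c$.

The second class consists of $gg$ amplitudes mediated by an $s$-channel gluon
or $CP$-even scalar. These arise from the operators $G^3$ and
$H^\dagger H\,G^2$, or from a radion. They require $J_z=0$ and are combinations
of $\langle\gamma^3\rangle$, $\langle\gamma^0\gamma^3\rangle$ and
$\langle1\rangle$. By Eq.~(\ref{table}) they have neither an $\vS$ nor an $\vn$
component. Together with the dipole, the two classes contain all the $CP$-even
dimension-six operators that enter top pair production at leading order in QCD
under the usual $U(2)_q\times U(2)_u\times U(3)_d$ flavor
symmetry~\cite{aoude}.

The singlet is thus produced only by the $\vS$ components of Eq.~(\ref{amps}),
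and we will see in the next section that gravitons do not change this. We
obtain
\begin{equation}
\sigma_0=L_g\,\frac{7(1+\kappa+\eta X)^2+9b^2(1+\kappa)^2}{E^2y^2}
=\frac{a_2}{y^2}+\frac{a_1}{y}+a_0\,,
\label{singlet}
\end{equation}
where
\begin{equation}
a_2=\frac{16L_g(1+\kappa)^2}{E^2},\quad
a_1=L_g(1+\kappa)\left[14\eta-\frac{9(1+\kappa)}{E^2}\right],\quad
a_0=7L_g\eta^2E^2\,.
\label{as}
\end{equation}
The functions $y^{-2}$, $y^{-1}$ and $1$ are linearly independent on any
interval of $c$, so the angular distribution determines the $a_i$. The
luminosity cancels in $a_1/a_2$, which fixes $\xi=\eta/(1+\kappa)$. Since
$2\eta=(1+\kappa)^2-1$, there is exactly one solution with $\kappa>-1$:
\begin{equation}
\boxed{\ \kappa=\xi+\sqrt{1+\xi^2}-1,\qquad
\xi=\frac{9+16\,a_1/a_2}{14E^2}\ }
\label{kappa}
\end{equation}
The third coefficient supplies a consistency test,
$a_0/a_2=7E^4\xi^2/16$.

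Unlike the spin-summed distributions, $\sigma_0$ is not simply rescaled. Its
slope at $\kappa=0$ is $2+14X/(7+9b^2)$, which equals $4+2p_t^2/m_t^2$ at
$90^\circ$ and so grows without bound. The singlet fraction falls like
$m_t^2/p_t^2$ there, and its absolute shift in gluon fusion tends to $2\kappa$.

\section{Low Scale Gravity and the Normal Spin Correlation}

We now add the graviton tower. It contributes only in the $s$ channel, through
the color singlet product of the initial and final stress tensors~\cite{grav}.
The dipole cannot be inserted in these graphs, because no gluon is attached to
the top line. In the center of mass frame the stress tensors are purely
spatial, and the initial one is traceless. The top tensor is proportional to
$\langle p^i\gamma^j+p^j\gamma^i\rangle$.

For $q\bar q$ the initial tensor is proportional to
$w_\pm^i\hat z^j+w_\pm^j\hat z^i$. Contracting with the help of
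Eq.~(\ref{table}) gives an amplitude proportional to
\begin{equation}
\vG_\pm=\beta\left[(c^2-s^2)\ve\pm ic\,\vn+(2sc/E)\vk\right]
=2b\vV_\pm-\vA_\pm\,.
\label{G}
\end{equation}
For $gg$ the initial tensor vanishes when $J_z=0$. It is proportional to
$w_\pm^iw_\pm^j$ when $J_z=\pm2$, which gives an amplitude proportional to
$\beta s\vV_\pm$. Eq.~(\ref{R}) is then replaced by
\begin{equation}
\begin{aligned}
R^q&=\{\vJ\}+\tfrac18|\zeta|^2\{\vG\}\,,\\
y^2R^g&=7\{\psi^{(0)}\}+9\{\phi^{(0)}\}
+2\{\psi^{(2)}+\zeta y\beta s\vV\}+5\{\psi^{(2)}\}+9\{\phi^{(2)}\}\,.
\end{aligned}
\label{Rgrav}
\end{equation}
The normalizations are fixed by the known spin-summed cross sections. At
$\kappa=0$ the traces reproduce Eqs.~(5) and (6) of Ref.~\cite{rizzo} for
\begin{equation}
\zeta=-\frac{3\lambda K\hat s^2}{4\alpha_sM_s^4}\,,
\label{zetadef}
\end{equation}
where $K=1$ or $2/\pi$ is the convention factor used there. The propagator of
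a complete tower, with any number of extra dimensions and with its absorptive
part, only turns $\zeta$ into a complex function of $\hat s$. We allow this in
what follows.

Neither graviton amplitude has an $\vS$ component, so Eq.~(\ref{kappa}) holds
for every $\zeta$. To determine $\zeta$ itself we turn to $\sigma_n$. All quark
amplitudes, including $\vG_\pm$, have $\vn$ components at most linear in $c$.
Whatever their interference, they add to $\sigma_n$ a polynomial in $c$ of
degree at most two. Gluons contribute only through $|J_z|=2$, and since
$\vn\cdot(\vV-b\vA)=iy$ and $\vn\cdot(b\vV-\vA)=0$ they give
\begin{equation}
\sigma_n^{g}=L_g\frac{\beta^2s^2}{y^2}\left[2|1+\kappa+(h+\zeta)y|^2
+5(1+\kappa+hy)^2+9b^2(1+\kappa)^2\right].
\end{equation}
Using $b^2=1-y$ and $\beta^2s^2=y-E^{-2}$, we find
\begin{equation}
\sigma_n=-\frac{a_2}{y^2}+\frac{L_g(1+\kappa)}{y}
\left[\Big(16+\frac9{E^2}\Big)(1+\kappa)-7\kappa^2-\frac{4\re\zeta}{E^2}\right]
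+\cdots,
\end{equation}
where the dots stand for a polynomial in $c$ of degree at most two. The double
pole cancels against that of Eq.~(\ref{singlet}). By Eq.~(\ref{dict}) the sum
$\sigma_\perp=\sigma_0+\sigma_n$ is the cross section for opposite spins along
the normal:
\begin{equation}
\sigma_\perp=\frac\sigma2(1-C_{nn})=\frac{a_\perp}{y}+\cdots,\qquad
a_\perp=L_g(1+\kappa)\left[16+30\kappa-\frac{4\re\zeta}{E^2}\right].
\end{equation}
It is measured with the event weight $(1+9\ell^+_n\ell^-_n)/2$. As $1/y$ is not
a polynomial, any interval of $c$ determines $a_\perp$. On the full range the
fourth Legendre moment isolates it,
\begin{equation}
a_\perp=\frac{\beta}{2Q_4(1/\beta)}\int_{-1}^1dc\,P_4(c)\,\sigma_\perp\,,
\end{equation}
where $Q_4(1/\beta)>0$ is the Legendre function of the second kind. Dividing by
$a_2$ removes the gluon luminosity, and we arrive at
\begin{equation}
\boxed{\ \re\zeta=E^2\Big(4+\frac{15}2\kappa\Big)
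-4(1+\kappa)\,\frac{a_\perp}{a_2}\ }
\label{zeta}
\end{equation}
with $\kappa$ taken from Eq.~(\ref{kappa}). Although this relation is linear in
$\zeta$, no term of order $|\zeta|^2$ has been dropped. Given $\alpha_s$,
Eq.~(\ref{zetadef}) then yields the size and the sign of $\lambda/M_s^4$.
Applied at each $\hat s$, Eq.~(\ref{zeta}) measures the real part of the tower
propagator.

Independence of the parton densities has a price at large $p_t$. At $\kappa=0$
the part of Eq.~(\ref{Rgrav}) that is linear in $\zeta$ is
\begin{equation}
\delta R^g=4\re\zeta\,\frac{p_t^2}{p_t^2+m_t^2}\,\{\vV\}\,,
\label{mimic}
\end{equation}
and $\{\vV\}$ is the QCD value of $R^q$. For a massless top the interference
would be identical to a shift of $L_q$, in the angular distribution and in all
spin correlations. Only the top mass breaks this degeneracy. Any method that
leaves $L_q$ free, ours included, therefore loses statistical power at first
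order in $\zeta$ when $p_t\gg m_t$.

We can also ask what spins add to the graviton search at the LHC when the
luminosities are known. Consider QCD and gravitons alone, to first order in
$\zeta$. Every amplitude that contributes is a multiple of $\vV_\pm$ or of
$\vS\pm\beta\vk$. At each phase space point the ensemble is thus a mixture of
two fixed spin states with rates $\sigma_V$ and $\sigma_S$, and only $\sigma_V$
depends on $\zeta$. The outcomes of any spin measurement have a density
$\sigma_Vf_V+\sigma_Sf_S$, with $f_{V,S}$ normalized and independent of
$\zeta$. With a prime denoting $\partial/\partial\re\zeta$, the Fisher
information is
\[
I_{\rm spin}=\int\frac{(\sigma_V'f_V)^2}{\sigma_Vf_V+\sigma_Sf_S}
\le\frac{\sigma_V'^{\,2}}{\sigma_V}\,,
\]
whereas the rate alone gives
$I_{\rm rate}=\sigma_V'^{\,2}/(\sigma_V+\sigma_S)$. Quarks add only to
$\sigma_V$, so $\sigma_S/\sigma_V$ is largest for pure gluon fusion, and
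\begin{equation}
\frac{I_{\rm spin}}{I_{\rm rate}}\le1+\frac{1+\beta^2}{P^2(2-\beta^2s^2)}
\le1+\frac{2m_t^2}{p_t^2}\,.
\end{equation}
When interference dominates, the statistical reach in $M_s$ scales as
$I^{1/8}$. For $p_t>1$ TeV no spin or entanglement measurement can then extend
the reach of the full kinematic distribution by as much as 1\%.

\section{A Sum Rule Distinguishing the Two Operators}

Eqs.~(\ref{kappa}) and (\ref{zeta}) compare different angles. There is also a
test for $\kappa$ that works at a single phase space point. Introduce
$\vU=c\,\ve+Es\,\vk$, for which $\vU^2=X$, and define
\begin{equation}
\Delta\{\psi\}=|\vU\cdot\boldsymbol\psi|^2-|\psi_n|^2-P^2|\psi_0|^2\,.
\end{equation}
This is linear in the five entries of $\{\psi\}$, so it extends to the hadronic
ensemble.

From Eq.~(\ref{currents}) we have $\vU\cdot\vV_\pm=1$ and
$\vn\cdot\vV_\pm=\pm i$, while $\vU\cdot\vA_\pm=b$ and
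$\vn\cdot\vA_\pm=\pm ib$. Thus $\Delta$ vanishes on $f\vV_\pm+f'\vA_\pm$ for
all complex $f$ and $f'$, which may depend on both $\hat s$ and $c$. At
$\kappa=0$ this covers the vector and axial quark interactions, both graviton
amplitudes, and QCD with $|J_z|=2$, including all of their interferences. The
QCD amplitudes with $J_z=0$ are multiples of $\vS\pm\beta\vk$. They also give
zero, because $\vU\cdot\beta\vk=P$.

Hence $\Delta=0$ for any mixture of these contributions. Eq.~(\ref{dict}) gives
$2\Delta/\sigma=P^2\tr C+C_{nn}-U_iC_{ij}U_j$. In the usual helicity basis,
with $\mathbf r=-\ve$ and common axes for top and antitop, the sum rule reads
\begin{equation}
\boxed{\ (1+P^2)\,C_{nn}+(P^2-c^2)\,C_{rr}-s^2C_{kk}
+Esc\,(C_{rk}+C_{kr})=0\ }
\label{sumrule}
\end{equation}
Since it holds point by point, it may be integrated with any weight or cut on
the top momenta.

No other linear relation among the five entries holds for all of these
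interactions. Such a relation must vanish on $\{\vV\}$, $\{\vA\}$, $\{\vG\}$
and $\{\vS+\beta\vk\}$, and therefore on
\begin{equation}
\begin{aligned}
\{\vS+\beta\vk\}&=(1,\,0,\,0,\,0,\,\beta^2)\,,\\
\{\vV\}&=(0,\,1,\,c^2,\,sc/E,\,s^2/E^2)\,,\\
4b^2\{\vV\}+\{\vA\}-\{\vG\}&=2b\beta\,(0,\,2c,\,2c,\,s/E,\,0)\,,\\
\{\vA\}&=\beta^2\,(0,\,c^2,\,1,\,0,\,0)\,.
\end{aligned}
\end{equation}
For $sc\ne0$ these four vectors are linearly independent, as is seen by reading
the first, fifth, fourth and third entries in turn. The relation is thus unique
up to a factor.

Eq.~(\ref{sumrule}) plays a role similar to that of the Lam-Tung relation in
lepton pair production~\cite{lt}. Its closest precursor is the work of Baumgart
and Tweedie~\cite{bt}. They noted that the azimuthal difference correlation
vanishes for $q\bar q$ annihilation in QCD in the off-diagonal basis, and
proposed that correlation as a probe of dipole moments. For $p_t\gg m_t$ our
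relation reduces to the vanishing of this correlation, $C_{nn}+C_{rr}=0$. The
new point is that a single relation holds at finite mass for both channels and
for all the interactions just listed. Combinations of spin correlations that
isolate a magnetic form factor have also been constructed for
$e^+e^-\to\tau^+\tau^-$~\cite{tau}.

To find how $\kappa$ breaks the sum rule we use
\begin{equation}
\vU\cdot\vJ=1+\kappa X,\qquad \vU\cdot\psi^{(0)}=\beta s(1-\eta X),\qquad
\vU\cdot\phi^{(0)}=\beta sb\,.
\end{equation}
At first order every amplitude proportional to $\vJ$ contributes $2\kappa P^2$
times its share of $\sigma_n$. The $J_z=0$ amplitudes contribute
$-2\kappa L_g\beta^2s^2(7+14X+9b^2)/y^2$. Eliminating $L_g$ with
Eq.~(\ref{singlet}), we obtain
\begin{equation}
\Delta=2\kappa P^2\left[\sigma_n-\Big(1+\frac{14X}{7+9b^2}\Big)\sigma_0\right].
\label{break}
\end{equation}
The omitted terms are of order $\kappa^2$, or of order $\kappa$ times an
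electroweak or new coupling. The coefficient of $\kappa$ is itself measurable,
so again no parton density is needed. Electroweak dipoles and the gluonic
operators of our second class can also make $\Delta$ nonzero. They are
distinguished from $\kappa$ by Eq.~(\ref{kappa}), which they do not affect.

The statistical power of this test is easy to compute. The ratio
$2\Delta/\sigma$ is the mean of the weight $-9\,\ell^+_iW_{ij}\ell^-_j$, where
$W=P^2+\vn\vn^T-\vU\vU^T$ has eigenvalues $X$, $P^2$ and $-1$. The square of
the weight is even in each lepton direction, so its mean does not depend on the
spin state and equals $9\tr W^2=18(1+P^2+P^4)$. For example, gluon fusion at
$90^\circ$ and $p_t=m_t$ has $\sigma_0=\sigma_n=\sigma/3$, and so
$2\Delta/\sigma=-16\kappa/3$. With $N$ perfectly reconstructed dilepton events
this gives $\delta\kappa\simeq1.4/\sqrt N$. Quark annihilation gives
$+8\kappa/3$ at the same point, so the test is best suited to the gluon
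dominated samples of the LHC.

\section{Summary and Conclusion}

We have treated a chromomagnetic moment and graviton exchange together, to all
orders in their couplings at tree level. The spin singlet angular distribution
determines $\kappa$ through Eq.~(\ref{kappa}). The correlation normal to the
scattering plane then determines $\lambda/M_s^4$ through Eq.~(\ref{zeta}).
Neither result depends on the parton densities, or on four-quark, triple gluon
or Higgs-gluon operators.

The two operators call for different strategies. For a small $\kappa$,
spin-summed distributions lower the statistical error of a counting experiment
by at most 6\%, while the spins provide the null test (\ref{sumrule}). For
graviton interference at large $p_t$ with known luminosities, nearly all the
information lies in the kinematic distributions.

Further work is needed before these formulae can be applied to data. Spin
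dependent QCD corrections are expected to shift Eqs.~(\ref{kappa}),
(\ref{zeta}) and (\ref{sumrule}) at order $\alpha_s$. We have not computed
these shifts, and they may be as large as the effect of the presently allowed
$\kappa$. Pseudoscalar exchange, including toponium near threshold, would add
to $\sigma_0$. Dimension-eight gluon-top operators other than graviton exchange
have not been included, nor have detector effects.

\begin{thebibliography}{99}
\bibitem{rizzo}
T.G. Rizzo, {\it Top Quark Production at the Tevatron: Probing Anomalous
Chromomagnetic Moments and Theories of Low Scale Gravity}, SLAC-PUB-7986
(1999).
\bibitem{add}
N. Arkani-Hamed, S. Dimopoulos and G. Dvali, Phys. Lett. {\bf B429}, 263
(1998).
\bibitem{spin}
K. Cheung, hep-ph/9610368;
W. Bernreuther and Z.-G. Si, Phys. Lett. {\bf B725}, 115 (2013);
W. Bernreuther, D. Heisler and Z.-G. Si, arXiv:1508.05271.
See also C. Degrande {\it et al.}, arXiv:1010.6304.
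\bibitem{bt}
M. Baumgart and B. Tweedie, arXiv:1212.4888.
\bibitem{nlo}
D. Buarque Franzosi and C. Zhang, Phys. Rev. {\bf D91}, 114010 (2015);
N. Kidonakis and A. Tonero, arXiv:2309.16758.
\bibitem{arai}
M. Arai, N. Okada, K. Smolek and V. \v Sim\'ak, hep-ph/0409273. For lepton
colliders see M. Arai, K. Mawatari and N. Okada, arXiv:2604.21332.
\bibitem{aoude}
R. Aoude, E. Madge, F. Maltoni and L. Mantani, arXiv:2203.05619.
\bibitem{tomo}
M. Fabbrichesi, M. Low and L. Marzola, arXiv:2501.03311;
A. Subba and Y. Shi, arXiv:2605.12033;
P. Lamba, F. Maltoni, O. Miniati and E. Vryonidou, arXiv:2607.25029;
M. Perelstein, M. Shaik and T. Youn, arXiv:2608.12463.
\bibitem{simu}
Z. Kassabov {\it et al.}, arXiv:2303.06159.
\bibitem{cmsspin}
CMS Collaboration, Phys. Rev. {\bf D100}, 072002 (2019).
\bibitem{dijet}
CMS Collaboration, Eur. Phys. J. {\bf C78}, 789 (2018), and CMS-EXO-24-011,
CERN-EP-2026-057.
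\bibitem{mp}
G. Mahlon and S.J. Parke, Phys. Rev. {\bf D81}, 074024 (2010).
\bibitem{hnw}
P. Haberl, O. Nachtmann and A. Wilch, Phys. Rev. {\bf D53}, 4875 (1996),
hep-ph/9505409. See also D. Atwood, A. Kagan and T.G. Rizzo, Phys. Rev.
{\bf D52}, 6264 (1995).
\bibitem{opt}
D. Atwood and A. Soni, Phys. Rev. {\bf D45}, 2405 (1992);
M. Diehl and O. Nachtmann, Z. Phys. {\bf C62}, 397 (1994).
\bibitem{grav}
G.F. Giudice, R. Rattazzi and J.D. Wells, hep-ph/9811291;
T. Han, J.D. Lykken and R.-J. Zhang, hep-ph/9811350;
J.L. Hewett, hep-ph/9811356;
P. Mathews, S. Raychaudhuri and K. Sridhar, hep-ph/9811501.
\bibitem{lt}
C.S. Lam and W.-K. Tung, Phys. Rev. {\bf D18}, 2447 (1978).
\bibitem{tau}
J. Bernab\'eu, G.A. Gonz\'alez-Sprinberg and J. Vidal, arXiv:0807.2366.
\end{thebibliography}

\end{document}
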